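# A short proof of the Vaidya–Elia limitation for nonlinear stabilization over uncertain channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaidya and Elia showed that mean-square incremental stabilization of a nonlinear plant over a fading channel requires a minimum channel quality. The bound is expressed through the plant's Lyapunov exponents and its eigenvalues at the equilibrium. We prove their theorem by switching the linearized feedback off one time step at a time. The proof uses Fatou's lemma, one completed square and a dimension count. It needs no Lyapunov function, optimal gain or Riccati equation. It gives a sharp finite-time inequality without any assumption of controllability, invertibility or positivity of the exponents.

## 1. The theorem and its known proof

Consider the closed loop

$$
x_{n+1}=f(x_n)+\xi_nB\bigl(k(x_n)+w_n\bigr)+\gamma_n . \tag{1}
$$

The plant $f:\mathbb R^N\to\mathbb R^N$ and the controller $k:\mathbb R^N\to\mathbb R^d$ are $C^1$, with $f(0)=0$ and $1\le d\le N$. The matrix $B$ is $N\times d$, the input $(w_n)$ is deterministic, and $(\gamma_n)$ is additive noise. The channel gains $\xi_n$ are i.i.d. real random variables with mean $\mu$ and variance $\sigma^2\in(0,\infty)$. Put

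$$
\tau=\mu^2+\sigma^2,\qquad \theta=\sigma^2/\tau\in(0,1].
$$

The number $\theta$ is called $\bar\rho$ in [1]. For an erasure channel it is the erasure probability.

The loop is *mean-square exponentially incrementally stable* if, for each input $(w_n)$, there are $C<\infty$ and $\beta\in(0,1)$ such that

$$
\mathbb E|x_n-y_n|^2\le C\beta^n|x_0-y_0|^2\qquad(n\ge1) \tag{2}
$$

for Lebesgue almost every pair $(x_0,y_0)$. Here $(x_n)$ and $(y_n)$ solve (1) with the same $\xi,w,\gamma$. The definition in [1] requires this both with and without additive noise, and we use only the case $\gamma=0$. Section 5 comments on the quantifiers.

Write $s_1(M)\ge\dots\ge s_N(M)$ for the singular values of a matrix $M$. The *Lyapunov multipliers* of $f$ at $z$ are

$$
\lambda_i(z)=\lim_{n\to\infty}s_i\bigl(Df^n(z)\bigr)^{1/n},
$$

when these limits exist. Their logarithms are the Lyapunov exponents. The multipliers of an ergodic invariant measure are the common values of $\lambda_i(z)$ at its typical points.

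The main theorem of [1, §5.2] is the following.

**Theorem A (Vaidya–Elia).** *Suppose that $f$ has a unique physical invariant measure, with Lyapunov multipliers $\lambda_1\ge\dots\ge\lambda_N$. Let $\alpha_1,\dots,\alpha_N$ be the eigenvalues of $Df(0)$, in order of decreasing modulus. If (1) is mean-square exponentially incrementally stable, then*

$$
\theta^{d}\max\Bigl(\prod_{i=1}^N\lambda_i^2,\ \prod_{i=1}^N|\alpha_i|^2\Bigr)<1\qquad\text{when }d<N, \tag{3}
$$

$$
\theta\,\max\bigl(\lambda_1^2,\ |\alpha_1|^2\bigr)<1\qquad\text{when }d=N. \tag{4}
$$

The statement in [1] has further hypotheses, none of which we need:

- $Df$ and $Dk$ are bounded, and $Df$ is invertible almost everywhere.
- $B$ has full column rank, and the linearized plant is uniformly controllable.
- $k(0)=0$, and the mean closed-loop Jacobian satisfies a nondegeneracy condition.
- All $\lambda_i$ and all $|\alpha_i|$ exceed $1$.

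**Previous work.** The scalar linear threshold goes back to Athans, Ku and Gershwin [2]; see also Ranade and Sahai [3]. Elia [4] treated linear time-invariant plants over fading channels. Diwadkar and Vaidya proved analogues of Theorem A for nonlinear observers [5] and for linear time-varying plants [6]. The latter result allows negative exponents, provided the plant has an exponential dichotomy.

The proof in [1] has four stages.

1. Linearize along an open-loop orbit.
2. Construct a matrix Lyapunov function as an infinite series, and bound it uniformly above and below.
3. Optimize the feedback gain to obtain a Riccati inequality and a Riccati-like equation.
4. Take determinants when $d<N$, and give a separate argument when $d=N$.

The proofs in [5] and [6] use the same Lyapunov–Riccati scheme. I know of no earlier proof of Theorem A by another route.

## 2. What is new

We obtain both cases of Theorem A from one inequality at a single finite time.

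**Theorem B.** *Let $f,g:\mathbb R^N\to\mathbb R^N$ be differentiable, with $\operatorname{rank}Dg\le d$ everywhere. Fix $z\in\mathbb R^N$, put $z_j=f^j(z)$, and consider*

$$
x_{j+1}=f(x_j)+\xi_j\bigl(g(x_j)-g(z_j)\bigr). \tag{5}
$$

*Suppose that, for some $n\ge1$ and $R<\infty$,*

$$
\mathbb E|x_n-z_n|^2\le R\,|x_0-z|^2\qquad\text{for all }x_0\text{ near }z .
$$

*Then, for every $1\le m\le N$,*

$$
\theta^{\,n\min(m,d)}\prod_{i=1}^m s_i\bigl(Df^n(z)\bigr)^2\le R^m. \tag{6}
$$

The contribution is this inequality and its proof. Switching off the feedback at one time step multiplies the mean-square linearized error by at most $1/\theta$. On a subspace of initial errors of codimension at most $d$, it changes nothing. These two facts replace stages 2 and 3 above and remove the case distinction in stage 4.

Several ingredients are borrowed. The input that turns (1) into (5), the use of Fatou's lemma, and the idea of telescoping determinants appear in [1]. The completed square is the classical scalar calculation of [2, 3]. Replacing independent factors one at a time is the familiar Lindeberg, or hybrid, device. All the steps are proved below, and no result of [1]–[6] is used.

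## 3. Proof of Theorem B

Put

$$
\Phi_j=Df^j(z),\qquad H_j=Dg(z_j),\qquad G_j=Df(z_j)+\xi_jH_j .
$$

For $0\le j\le n$ define the quadratic form

$$
q_j(v)=\mathbb E\,\bigl|G_{n-1}\cdots G_j\,\Phi_jv\bigr|^2,
$$

where an empty product is the identity. It is finite because the $G_i$ are independent and square integrable. It is the mean-square linearized error at time $n$ when the feedback is off during the first $j$ steps. In particular, $q_n(v)=|\Phi_nv|^2$.

**Step 1: $q_0(v)\le R|v|^2$.**

For every realization of the channel, the solution of (5) starting at $z$ is $(z_j)$. Start instead at $x_0=z+\varepsilon v$. By the chain rule,

$$
(x_n-z_n)/\varepsilon\longrightarrow G_{n-1}\cdots G_0v\qquad(\varepsilon\to0).
$$

For small $\varepsilon$ the left side has mean square at most $R|v|^2$. Fatou's lemma gives the claim.

**Step 2: for $j<n$, we have $q_j\ge\theta q_{j+1}$ everywhere, and $q_j=q_{j+1}$ on $\ker(H_j\Phi_j)$.**

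Let $L=G_{n-1}\cdots G_{j+1}$, and put $a=L\Phi_{j+1}v$ and $b=LH_j\Phi_jv$. Since $Df(z_j)\Phi_j=\Phi_{j+1}$,

$$
q_j(v)=\mathbb E|a+\xi_jb|^2,\qquad q_{j+1}(v)=\mathbb E|a|^2 .
$$

If $H_j\Phi_jv=0$, then $b=0$ and the two values agree. In general, $(a,b)$ is independent of $\xi_j$, so

$$
q_j(v)=\mathbb E\bigl(|a|^2+2\mu\langle a,b\rangle+\tau|b|^2\bigr)
=\theta\,\mathbb E|a|^2+\tau\,\mathbb E\Bigl|b+\frac{\mu}{\tau}a\Bigr|^2
\ge\theta\,q_{j+1}(v).
$$

**Step 3: compare determinants.**

We may assume $s_m(\Phi_n)>0$, since otherwise (6) is trivial. Restrict all the forms to the span $V$ of the first $m$ right singular vectors of $\Phi_n$, and compute determinants in a Euclidean orthonormal basis of $V$. By the choice of $V$ and by Step 1,

$$
\det q_n=\prod_{i=1}^m s_i(\Phi_n)^2,\qquad \det q_0\le R^m. \tag{7}
$$

The form $q_n$ is positive definite on $V$, so by Step 2 every $q_j$ is too. For a fixed $j<n$, the spectral theorem gives linear coordinates $u_1,\dots,u_m$ on $V$ in which

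$$
q_{j+1}=\sum_i u_i^2,\qquad q_j=\sum_i t_iu_i^2 .
$$

By Step 2, every $t_i$ is at least $\theta$. Moreover, at most $d$ of the $t_i$ are less than $1$. Otherwise their coordinate axes would span a space of dimension greater than $d\ge\operatorname{rank}(H_j\Phi_j)$. That space would contain a nonzero $v\in\ker(H_j\Phi_j)$, and this $v$ would satisfy $q_j(v)<q_{j+1}(v)$, contrary to Step 2.

The ratio of the determinants of two forms does not depend on the basis. Hence

$$
\frac{\det q_j}{\det q_{j+1}}=t_1\cdots t_m\ge\theta^{\min(m,d)} .
$$

Multiplying over $j=0,\dots,n-1$ and using (7) gives (6). ∎

## 4. Proof of Theorem A

Fix any $z\in\mathbb R^N$. In (1), take $\gamma=0$ and $w_j=-k(f^j(z))$. Then (1) becomes (5) with $g=Bk$, whose derivative has rank at most $d$. The orbit $(f^j(z))$ is one of its solutions.

For this input, (2) holds for a dense set of initial pairs. For each realization of the channel, the state at time $n$ depends continuously on the initial state. Fatou's lemma therefore extends (2) to every pair. So Theorem B applies for every $n$, with $R=C\beta^n$.

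If the multipliers at $z$ exist, take $n$th roots in (6) and let $n\to\infty$:

$$
\theta^{\min(m,d)}\prod_{i=1}^m\lambda_i(z)^2\le\beta^m<1\qquad(1\le m\le N). \tag{8}
$$

Choose $z$ typical for the physical measure. The cases $m=N$ and $m=1$ of (8) give

$$
\theta^d\prod_{i=1}^N\lambda_i^2<1,\qquad \theta\lambda_1^2<1 .
$$

Next take $z=0$, so that $Df^n(0)=A^n$ with $A=Df(0)$. We have

$$
\prod_{i=1}^Ns_i(A^n)=|\det A|^n=\prod_{i=1}^N|\alpha_i|^n,\qquad s_1(A^n)\ge|\alpha_1|^n .
$$

Taking $n$th roots in (6) for $m=N$ and $m=1$, and letting $n\to\infty$, gives

$$
\theta^d\prod_{i=1}^N|\alpha_i|^2\le\beta^N<1,\qquad \theta|\alpha_1|^2\le\beta<1 .
$$

This proves (3) and (4), and shows that both hold for every $1\le d\le N$. ∎

## 5. Complements

Nothing in this section is needed for the proofs above.

**Exponents of both signs.** Inequality (8) holds at every point where the multipliers exist, with no invariant measure assumed. Suppose some multiplier exceeds $1$, and let $m$ be the number that do. Then (8) gives

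$$
\theta^d\prod_{\lambda_i(z)>1}\lambda_i(z)^2<1 .
$$

It is remarked in [1], without proof, that tempered changes of coordinates allow negative exponents to be included. The argument here needs no splitting of the state space, and it also allows zero exponents.

**The companion theorems.** The argument at $z=0$ gives the linear theorem of [1, §5.1].

The observer of [5], with output map $h$ and gain $K$, is (5) with $g=-K\circ h$. The rank of $Dg$ is at most the number of outputs, so Theorem B gives the Lyapunov-exponent bound of [5].

The proof in Section 3 is also unchanged if $f$ and $g$ depend on time, with $\Phi_j$ the product of the first $j$ open-loop Jacobians. It therefore gives the necessary conditions on Lyapunov exponents in [6], without exponential dichotomy or controllability.

**Sharpness.** Equality can hold in (6) for all $m$ and $n$ at once. Given $\beta\in(0,1)$, put $c=\sqrt{\beta/\theta}$ and

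$$
f(x)=\begin{pmatrix}cI_d&0\\0&\sqrt\beta\,I_{N-d}\end{pmatrix}x,\qquad
B=\begin{pmatrix}I_d\\0\end{pmatrix},\qquad
k(x)=-\frac{\mu c}{\tau}B^{\mathsf T}x .
$$

At step $j$, the first $d$ coordinates of the error are multiplied by $c(1-\mu\xi_j/\tau)$, which has mean square $c^2\theta=\beta$. The other coordinates are multiplied by $\sqrt\beta$. Thus we may take $R=\beta^n$, and both sides of (6) equal $\beta^{nm}$.

**The quantifiers in (2).** We take $C$ and $\beta$ to be independent of the initial pair, though they may depend on the input. The proof in [1] also relies on such uniformity, since it keeps the constants fixed while the initial error tends to zero.

Our argument needs uniformity in only one of the two initial states. Suppose the constants may depend on $x_0$, and (2) is assumed for $x_0=0$ and for almost every $x_0$, in each case for almost every $y_0$. Then Section 4 applies at $z=0$ and at Lebesgue almost every $z$.

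If the constants could depend on both initial states, the stability notion would be too weak to constrain the channel. To see this, take any bounded $f$, with $B=I$ and $k=-f$, and any erasure probability $\theta\in(0,1)$. Two solutions merge at the first successful transmission, so

$$
\mathbb E|x_n-y_n|^2\le4\theta^n\sup|f|^2,
$$

however large the multipliers or eigenvalues of $f$ are.
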